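\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}
\usepackage[a4paper]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Zeros}{Zeros}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Relaxed Inertial Forward-Backward-Forward Algorithm: Exact Parameter Range and Optimal Last-Iterate Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We study the relaxed inertial forward-backward-forward (RIFBF) algorithm of Bo\c t, Sedlmayer and Vuong for monotone inclusions. We determine all constant inertial and relaxation parameters for which it converges, the critical ones included. We then prove a polynomial rate for the residual at the last iterate. Under the adaptive stepsize rule, the exponent of this rate is optimal for every admissible choice of the parameters. For Tseng's method with stepsize parameter $\mu\in(0,1)$ it equals $(1-\mu^2)/2$. For Tseng's method with constant stepsize $\mu/L$ we obtain the rate $O(k^{-(1-\mu^2)/2})$ with an explicit constant. We also show that the rate $O(k^{-1/2})$, which holds for the extragradient method, fails for every $\mu$, even for variational inequalities over a linear subspace.\vspace{1ex}

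{\bf Key words.} forward-backward-forward algorithm, inertial effects, relaxation parameters, last-iterate convergence rate, lower bounds\vspace{1ex}

{\bf AMS subject classifications.} 47H05, 47J20, 47J25, 65K15

\section{Introduction}

Throughout, $H$ is a real Hilbert space, the operator $A:H\to2^H$ is maximally monotone, and $B:H\to H$ is monotone and $L$-Lipschitz continuous. We consider the problem of finding $x^*\in H$ with
\begin{equation}\label{MI}
0\in Ax^*+Bx^*,
\end{equation}
whose solution set $\Zeros(A+B)$ is supposed to be nonempty. If $A=N_C$ is the normal cone operator of a closed convex set $C$, then \eqref{MI} is a variational inequality over $C$. We write $J_{\lambda A}=(I+\lambda A)^{-1}$ and $t_+=\max\{t,0\}$.

The classical method for \eqref{MI} is Tseng's forward-backward-forward (FBF) algorithm \cite{Tseng}. Bo\c t, Sedlmayer and Vuong \cite{BSV} equipped it with inertial parameters $\alpha_k\ge0$ and relaxation parameters $\rho_k>0$:
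\[
(RIFBF)\qquad(\forall k\ge1)\quad
\begin{cases}
z_k=x_k+\alpha_k(x_k-x_{k-1})\\
y_k=J_{\lambda_kA}(I-\lambda_kB)z_k\\
x_{k+1}=(1-\rho_k)z_k+\rho_k\big(y_k-\lambda_k(By_k-Bz_k)\big).
\end{cases}
\]
FBF is the case $\alpha_k=0$, $\rho_k=1$. The stepsizes $\lambda_k$ are governed by a parameter $\mu\in(0,1)$. They are either equal to $\mu/L$ or chosen by an adaptive rule which does not use $L$. Put
\[
\phi(\alpha):=\frac{2\alpha^2-\alpha+1}{(1-\alpha)^2},\qquad
\bar\rho(\alpha,\mu):=\frac{2}{(1+\mu^2)\phi(\alpha)}.
\]
The main theorem of \cite{BSV} gives weak convergence of $(x_k)$ if $\alpha_k\uparrow\alpha<1$ and $\rho_k\to\rho$ with $0<\rho<2/((1+\mu)\phi(\alpha))$. The function $\phi$ comes from the work of Attouch and Cabot \cite{AC} on the proximal algorithm. The largest range we know of is $\rho<\bar\rho(\alpha,\mu)$. It was obtained by Maul\'en, Rold\'an and Vega \cite{MRV} for monotone inertial sequences and stepsizes below $1/L$.

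Much less is known about the speed of convergence. The usual measures of progress are $\|y_k-z_k\|$ and the residual
\[
r_k:=\dist\big(0,(A+B)y_k\big).
\]
The \emph{best} of the first $k$ residuals is $O(k^{-1/2})$, both for FBF \cite{MS} and for its inertial under-relaxed version \cite{AM}. For the extragradient method this rate also holds at the \emph{last} iterate, as shown in \cite{GLG} for equations and in \cite{COZ} for variational inequalities. The proofs use a quantity which decreases along the iterates, and Upadhyaya, Latafat and Giselsson \cite{ULG} showed that their quantity of this kind can increase along FBF. The survey \cite{TD} and the recent paper \cite{Zhang} give only best-iterate rates for FBF applied to \eqref{MI}. We are not aware of any last-iterate rate in this generality, with or without inertia.

In this paper we determine the parameter range of (RIFBF) and its last-iterate exponent. For $0<\rho\le\bar\rho(\alpha,\mu)$ let $c:=\rho\phi(\alpha)$, and define $\vartheta\in(0,\pi/2]$ and $\beta^*\in[0,1)$ by
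\begin{equation}\label{betastar}
\cot^2\vartheta=\Big(\frac{2-c(1+\mu^2)}{2\mu}\Big)^2-(1-c)_+^2,\qquad
\beta^*=\beta^*(c,\mu):=\frac{2\cos\vartheta}{1+\cos\vartheta}.
\end{equation}
For FBF we have $c=1$ and $\beta^*=1-\mu^2$.

In Section \ref{sec:range} we show that, for constant parameters, (RIFBF) converges on every problem if and only if $\rho<\bar\rho(\alpha,\mu)$, or $\rho=\bar\rho(\alpha,\mu)$ and $\alpha>0$. In Section \ref{sec:rate} we prove that $r_k^2=O(k^{-\beta})$ for every $\beta<\beta^*$. In Section \ref{sec:lower} we show that, under the adaptive rule, this fails for every $\beta>\beta^*$. The same construction shows that $r_k=O(k^{-1/2})$ fails for every constant stepsize in $(0,1/L)$. For constant stepsizes our upper and lower exponents do not coincide; see Remark \ref{rem:open}.

\section{The range of the inertial and relaxation parameters}\label{sec:range}

We use the two stepsize rules of \cite{BSV}, with $\mu\in(0,1)$:
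\begin{itemize}
\item {\bf constant stepsize}: $\lambda_k=\mu/L$ for all $k\ge1$;
\item {\bf adaptive stepsize}: $\lambda_1>0$ is arbitrary and
\[
\lambda_{k+1}=\min\Big\{\lambda_k,\frac{\mu\|y_k-z_k\|}{\|By_k-Bz_k\|}\Big\},
\]
where the quotient is read as $+\infty$ if $By_k=Bz_k$.
\end{itemize}
The second rule reduces to the first when $\lambda_1=\mu/L$. In either case $(\lambda_k)$ decreases to a limit $\lambda\ge\min\{\lambda_1,\mu/L\}$. Hence $\mu_k:=\mu\lambda_k/\lambda_{k+1}$ satisfies $\mu_k\ge\mu$ and $\sum_k(\mu_k-\mu)<+\infty$. With
\[
d_k:=z_k-y_k,\qquad e_k:=\lambda_k(Bz_k-By_k),\qquad w_k:=z_k-x_{k+1},
\]
the algorithm and the monotonicity of $B$ give
\begin{equation}\label{basic}
d_k-e_k\in\lambda_k(A+B)y_k,\quad w_k=\rho_k(d_k-e_k),\quad
\|e_k\|\le\mu_k\|d_k\|,\quad\ip{e_k}{d_k}\ge0.
\end{equation}

We assume from now on that $\alpha_k\to\alpha\in[0,1)$ and $\inf_k\rho_k>0$. As in \cite{AC}, we consider $\sigma_k:=\sum_{j\ge k}\alpha_k\cdots\alpha_j$, so that $\sigma_k=\alpha_k(1+\sigma_{k+1})$ and $\sigma_k\to\sigma:=\alpha/(1-\alpha)$. Let
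\[
\Delta_k:=x_k-x_{k-1},\qquad\delta_k:=\Delta_{k+1}-\Delta_k,\qquad p_k:=x_k+\sigma_k\Delta_k.
\]
Then
\begin{equation}\label{rec}
\Delta_{k+1}=\alpha_k\Delta_k-w_k,\qquad p_{k+1}=p_k-(1+\sigma_{k+1})w_k,\qquad p_k=z_k+\alpha_k\sigma_{k+1}\Delta_k.
\end{equation}
In particular, there is a constant $K$ such that for large $k$
\begin{equation}\label{contr}
\|\Delta_{k+1}\|^2\le\tfrac{1+\alpha}{2}\|\Delta_k\|^2+K\|w_k\|^2.
\end{equation}

\begin{Proposition}\label{prop:lyap}
Let $x^*\in\Zeros(A+B)$ and $\mathcal E_k:=\|p_k-x^*\|^2+\sigma^2\|\Delta_k\|^2$. There is a sequence $\eps_k\to0$, identically zero if $(\alpha_k)$ is constant, such that for large $k$:
\begin{itemize}
\item[(i)] $\|p_k+p_{k+1}-2z_k+\phi(\alpha)w_k+2\sigma^2\delta_k\|\le\eps_k(\|w_k\|+\|\Delta_k\|)$;
\item[(ii)] $-2\ip{w_k}{\delta_k}\ge(1-\alpha)(\|\Delta_{k+1}\|^2-\|\Delta_k\|^2)+(1+\alpha)\|\delta_k\|^2-\eps_k(\|w_k\|^2+\|\Delta_k\|^2)$;
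\item[(iii)] with $\kappa_k:=\frac{2}{\rho_k(1+\mu_k^2)}-\phi(\alpha)$,
\[
\mathcal E_{k+1}-\mathcal E_k\le-(1+\sigma)\big(\kappa_k\|w_k\|^2+(1+\alpha)\sigma^2\|\delta_k\|^2\big)+\eps_k(\|w_k\|^2+\|\Delta_k\|^2).
\]
\end{itemize}
\end{Proposition}

\begin{proof}
Replacing $\alpha_k$ and $\sigma_{k+1}$ by their limits in the computations below produces exactly errors of the stated form, so we compute with the limits.

(i) By \eqref{rec}, $p_k+p_{k+1}-2z_k=2\alpha\sigma\Delta_k-(1+\sigma)w_k$ and $(1-\alpha)\Delta_k=-w_k-\delta_k$. It remains to note that $\phi(\alpha)=1+\sigma+2\sigma^2$.

(ii) Multiply $-2w_k=(1-\alpha)(\Delta_{k+1}+\Delta_k)+(1+\alpha)\delta_k$ by $\delta_k$.

(iii) As soon as $\mu_k\le1$, \eqref{basic} gives
\[
(1+\mu_k^2)\ip{d_k-e_k}{d_k}-\|d_k-e_k\|^2=\mu_k^2\|d_k\|^2-\|e_k\|^2+(1-\mu_k^2)\ip{e_k}{d_k}\ge0.
\]
Since $A+B$ is monotone, it follows that
\[
\ip{w_k}{z_k-x^*}\ge\ip{w_k}{d_k}\ge\frac{\|w_k\|^2}{\rho_k(1+\mu_k^2)}.
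\]
Now insert (i), (ii) and this bound into
\[
\|p_{k+1}-x^*\|^2-\|p_k-x^*\|^2=-(1+\sigma_{k+1})\ip{w_k}{p_k+p_{k+1}-2x^*},
\]
and use $(1+\sigma)(1-\alpha)=1$.
\end{proof}

We recall Opial's lemma \cite{Opial}: if $\|x_k-x\|$ converges for every $x$ in a nonempty set $S$ and all weak sequential cluster points of $(x_k)$ lie in $S$, then $(x_k)$ converges weakly to a point of $S$.

\begin{Theorem}\label{thm:weak}
Let $\inf_k\rho_k>0$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\alpha_k\to\alpha\in[0,1)$ and $\limsup_k\rho_k<\bar\rho(\alpha,\mu)$;
\item[(b)] $\alpha_k=\alpha\in(0,1)$ and $\rho_k\le\bar\rho(\alpha,\mu)$ for all $k$.
\end{itemize}
Then, under either stepsize rule, $(x_k)$ converges weakly to a solution of \eqref{MI}.
\end{Theorem}

\begin{proof}
Let $x^*\in\Zeros(A+B)$. We first show that $\mathcal E_k$ converges and $\Delta_k\to0$.

In case (a), $\liminf_k\kappa_k>0$. By Proposition \ref{prop:lyap}(iii) and \eqref{contr}, for small $\eta>0$ and large $k$ the quantity $\mathcal E_k+\eta\|\Delta_k\|^2$ decreases in each step by at least a fixed positive multiple of $\|w_k\|^2+\|\Delta_k\|^2$. The claim follows.

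In case (b), $\eps_k=0$, $\sigma>0$, and $\kappa_k\ge-K(\mu_k-\mu)$ for some $K$. Moreover $\|w_k\|^2\le2\sigma^{-2}(\mathcal E_k+\mathcal E_{k+1})$. Hence there is a summable sequence $\eta_k\ge0$ such that, for large $k$,
\[
(1-\eta_k)\mathcal E_{k+1}+\sigma^2\|\delta_k\|^2\le(1+\eta_k)\mathcal E_k.
\]
So $\mathcal E_k$ converges, $(x_k)$ is bounded and $\delta_k\to0$. For fixed $\ell\ge1$ we get $\ell\Delta_k-(x_{k+\ell-1}-x_{k-1})\to0$, and thus $\limsup_k\|\Delta_k\|\le\frac2\ell\sup_k\|x_k\|$. Letting $\ell\to+\infty$ gives $\Delta_k\to0$.

In both cases $\|x_k-x^*\|$ therefore converges, and $w_k\to0$ by \eqref{rec}. By \eqref{basic}, $d_k-e_k\to0$ and $d_k\to0$, so $y_k-x_k\to0$. The graph of the maximally monotone operator $A+B$ is sequentially weak-strong closed \cite{BC}. Hence every weak sequential cluster point of $(x_k)$ solves \eqref{MI}, and Opial's lemma applies.
\end{proof}

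No further constant parameters are admissible.

\begin{Proposition}\label{prop:sharp}
Let $\alpha_k=\alpha\in[0,1)$, $\rho_k=\rho$ and $\lambda_k=\mu/L$. If $\rho>\bar\rho(\alpha,\mu)$, or if $\alpha=0$ and $\rho=\bar\rho(0,\mu)$, then there are a problem \eqref{MI} in $\R^2$ and starting points for which $(x_k)$ does not converge.
\end{Proposition}

\begin{proof}
Identify $\R^2$ with $\C$. Let $\lambda B$ and $\lambda A$ be the multiplications by $i\mu$ and $i(\eps-\mu)$, with $\eps>0$. Then $d_k-e_k=mz_k$, where
\[
\frac1m=\frac1{i\eps}+\frac1{1-i\mu},\qquad\text{so that}\qquad\re\frac1m=\frac1{1+\mu^2}.
\]
The sequence $x_k=e^{-k\zeta}$ is generated by (RIFBF) if
\[
m=\frac{1+\alpha-\alpha e^\zeta-e^{-\zeta}}{\rho(1+\alpha-\alpha e^\zeta)}.
\]
The right-hand side is holomorphic near $\zeta=0$ and has a simple zero there. So for small $\eps$ there is a solution $\zeta=O(\eps)$, and Taylor expansion gives
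\[
\frac1m=\frac{\rho}{(1-\alpha)\zeta}+\frac{\rho\phi(\alpha)}2+O(\eps).
\]
If $\rho>\bar\rho(\alpha,\mu)$ and $\eps$ is small, then $\re\zeta<0$, and $(x_k)$ is unbounded. If $\alpha=0$ and $\rho=2/(1+\mu^2)$, then $x_{k+1}=(1-\rho m)x_k$ with $|1-\rho m|=1$ and $m\ne0$.
\end{proof}

\begin{Remark}{\bf (relation to earlier work)}
The factor $1+\mu^2$ in Theorem \ref{thm:weak}(a) is that of \cite{MRV}. What is added here is the critical case (b), the converse, the adaptive rule, and inertial sequences that are not monotone. Second differences are also used in \cite{MFP}. Rotations serve to test parameter bounds for inertial fixed point iterations in \cite{CP}, and for reflected splittings in \cite{Shehu}.
\end{Remark}

\section{Convergence rates for the last iterate}\label{sec:rate}

We do not look for a decreasing residual. Instead, we add up the monotonicity inequalities between \emph{all} pairs of iterates, with weights given by a discrete Green's function. Such multipliers go back to Zames and Falb \cite{ZF} and to Willems and Brockett \cite{WB}. Comparison with averages of earlier iterates is also the key to last-iterate bounds for subgradient methods \cite{ZG}. Sums without indicated limits run over $k=m,\dots,n$.

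\begin{Proposition}\label{prop:green}
Let $T$ be monotone with $0\in Tx^*$. For $m\le k\le n$ let $v_k\in Ty_k$ and $p_{k+1}=p_k-s_kv_k$, with $s_k>0$. Let $W_m,\dots,W_n$ and $P_{m-1},\dots,P_{n-1}$ be positive. Put $s_{m-1}:=s_m$, $\hat P_k:=\frac12(s_k+s_{k+1})P_k$ for $k<n$, and $\hat P_n:=0$. There are unique $u_m,\dots,u_n\in H$ such that
\[
h_k:=W_k(v_k-u_k)=g_{k-1}-g_k\qquad(m\le k\le n),
\]
where $u_{m-1}:=0$, $g_k:=P_k(u_{k+1}-u_k)$ for $k<n$, and $g_n:=0$. The following statements hold:
\begin{itemize}
\item[(i)] $\sum\ip{h_k}{u_k}=\sum_{k=m-1}^{n-1}\|g_k\|^2/P_k$, and both this number and $\sum W_k\|u_k\|^2$ are at most $\sum W_k\|v_k\|^2$;
\item[(ii)] we have
\begin{multline*}
\sum\ip{h_k}{p_k+p_{k+1}-2y_k}+\sum(\hat P_{k-1}-\hat P_k)\|u_k\|^2\\
\le\sum_{k=m}^{n-1}\Big(\frac{s_k}{W_k}-\frac{s_{k+1}}{W_{k+1}}-\frac{s_{k+1}-s_k}{2P_k}\Big)\|g_k\|^2+\frac{W_m}{s_m}\|p_m-x^*\|^2.
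\end{multline*}
\end{itemize}
\end{Proposition}

\begin{proof}
Let $\mathcal W=\operatorname{diag}(W_k)$, and let $\mathcal L$ be the symmetric tridiagonal matrix with $(\mathcal Lu)_k=g_{k-1}-g_k$. Its off-diagonal entries are nonpositive and $\mathcal L\mathbf1\ge0$. Hence $\mathcal W+\mathcal L$ is strictly diagonally dominant and has an entrywise nonnegative inverse. The unique solution is $u=(\mathcal W+\mathcal L)^{-1}\mathcal Wv$.

(i) The identity is a summation by parts. The bounds follow from
\[
\sum W_k\|u_k\|^2+\sum\ip{h_k}{u_k}=\sum W_k\ip{v_k}{u_k}\le\tfrac12\sum W_k(\|v_k\|^2+\|u_k\|^2).
\]

(ii) We may assume $x^*=0$. The matrix $\mathcal G=\mathcal W(\mathcal W+\mathcal L)^{-1}\mathcal W$ is symmetric and entrywise nonnegative. We have $h=(\mathcal W-\mathcal G)v$, and $\pi:=(\mathcal W-\mathcal G)\mathbf1=\mathcal W(\mathcal W+\mathcal L)^{-1}\mathcal L\mathbf1\ge0$. By monotonicity,
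\[
\sum\ip{h_k}{y_k}=\tfrac12\sum_{j,k}\mathcal G_{jk}\ip{v_j-v_k}{y_j-y_k}+\sum\pi_k\ip{v_k}{y_k}\ge0.
\]
On the other hand,
\[
\ip{h_k}{p_k+p_{k+1}}+s_k\ip{g_{k-1}+g_k}{v_k}=2\ip{g_{k-1}}{p_k}-2\ip{g_k}{p_{k+1}}.
\]
Summing over $k$, we obtain
\begin{equation}\label{sum1}
\sum\ip{h_k}{p_k+p_{k+1}-2y_k}+\sum s_k\ip{g_{k-1}+g_k}{v_k}\le2\ip{g_{m-1}}{p_m}.
\end{equation}
Insert $v_k=u_k+(g_{k-1}-g_k)/W_k$ in the second sum. The first part contributes
\[
\sum_{k=m-1}^{n-1}\ip{g_k}{s_ku_k+s_{k+1}u_{k+1}}
=\sum(\hat P_{k-1}-\hat P_k)\|u_k\|^2+\sum_{k=m}^{n-1}\frac{s_{k+1}-s_k}{2P_k}\|g_k\|^2,
\]
and the second part contributes
\[
\frac{s_m}{W_m}\|g_{m-1}\|^2-\sum_{k=m}^{n-1}\Big(\frac{s_k}{W_k}-\frac{s_{k+1}}{W_{k+1}}\Big)\|g_k\|^2.
\]
Young's inequality on the right-hand side of \eqref{sum1} completes the proof.
\end{proof}

For Tseng's method the weights can be chosen so that no error terms occur.

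\begin{Theorem}\label{thm:fbf}
Let $\alpha_k=0$, $\rho_k=1$ and $\lambda_k=\mu/L$. For every $x^*\in\Zeros(A+B)$ and every $n\ge1$,
\[
\|x_n-y_n\|^2\le\frac{2}{1-\mu^2}\Big(\frac2{n+1}\Big)^{1-\mu^2}\|x_1-x^*\|^2,
\qquad r_n\le\frac{1+\mu}{\lambda}\|x_n-y_n\|.
\]
\end{Theorem}

\begin{proof}
The bound on $r_n$ follows from \eqref{basic}. Let $\beta=1-\mu^2$. We apply Proposition \ref{prop:green} with $T=\lambda(A+B)$, $m=1$, $p_k=x_k$, $s_k=1$, $v_k=d_k-e_k$ and
\[
W_k=\prod_{j=2}^{n-k+1}\Big(1-\frac\beta j\Big)\quad(0\le k\le n),\qquad
P_k=\frac{n-k+1}{\beta}W_k\quad(0\le k<n).
\]
Then $1/W_k-1/W_{k+1}=1/P_k$ and $\hat P_{k-1}-\hat P_k=(\gamma_k-1)W_k$, where $\gamma_k=1/\beta$ for $k<n$ and $\gamma_n=2/\beta$. Also $p_k+p_{k+1}-2y_k=d_k+e_k$. Statements (i) and (ii) give
\[
\sum W_k\Big[\ip{v_k-u_k}{d_k+e_k-u_k}+(\gamma_k-1)\|u_k\|^2\Big]\le W_1\|x_1-x^*\|^2.
\]
The bracket equals
\[
\|d_k\|^2-\|e_k\|^2-2\ip{u_k}{d_k}+\gamma_k\|u_k\|^2\ge\Big(\beta-\frac1{\gamma_k}\Big)\|d_k\|^2.
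\]
The last expression is $0$ for $k<n$ and $\frac\beta2\|d_n\|^2$ for $k=n$. Finally, $W_n=1$ and $W_1\le\exp(-\beta\sum_{j=2}^n1/j)\le(2/(n+1))^\beta$.
\end{proof}

For general parameters we need the geometric meaning of the angle $\vartheta$ in \eqref{betastar}. Let $\mathbb D_\mu:=\{b\in\C:|b|\le\mu,\ \re b\ge0,\ \im b\ge0\}$.

\begin{Lemma}\label{lem:angle}
Let $0<c<2/(1+\mu^2)$ and $a(b):=\frac2{1-b}-c$. For all $b\in\mathbb D_\mu$ we have $a(b)\ne0$ and $0\le\arg a(b)\le\vartheta$. The value $\vartheta$ is attained at a point with $|b|=\mu$.
\end{Lemma}

\begin{proof}
For real $b$ we have $a(b)\ge2-c>0$. In general,
\[
|1-b|^2a(b)=2-c-c|b|^2-2(1-c)\re b+2i\im b.
\]
By the Cauchy-Schwarz inequality and \eqref{betastar},
\[
2(1-c)\re b+2\cot\vartheta\,\im b\le2\mu\sqrt{(1-c)_+^2+\cot^2\vartheta}=2-c-c\mu^2\le2-c-c|b|^2.
\]
This says that $\re a(b)\ge\cot\vartheta\,\im a(b)$. Equality holds if $b$ is the positive multiple of $(1-c)_++i\cot\vartheta$ of modulus $\mu$.
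\end{proof}

We can now prove the main convergence result.

\begin{Theorem}\label{thm:rate}
Let $\alpha_k\to\alpha\in[0,1)$ and $\rho_k\to\rho\in(0,\bar\rho(\alpha,\mu))$, and let $c=\rho\phi(\alpha)$. Under either stepsize rule, and for every $\beta<\beta^*(c,\mu)$,
\[
\|y_k-z_k\|^2+r_k^2=O(k^{-\beta})\qquad\text{as }k\to+\infty.
\]
\end{Theorem}

\begin{proof}
We may assume $\beta>0$. Let $T=\lambda(A+B)$, $x^*\in\Zeros(A+B)$, and
\[
v_k:=\frac{\lambda}{\lambda_k}(d_k-e_k)\in Ty_k,\qquad q_k:=2d_k-cv_k.
\]
Then $w_k=(\rho+o(1))v_k$, and $p_{k+1}=p_k-s_kv_k$ with $s_k\to s:=\rho/(1-\alpha)$. For large $k$, both $\|d_k\|$ and $r_k$ are bounded by a multiple of $\|v_k\|$, so it suffices to estimate $\|v_k\|$.

\emph{Step 1: an angle condition.} Fix $\vartheta'\in(\vartheta,\pi/2)$ such that
\[
\eta:=\big(1-\tfrac\beta2\big)\cos\vartheta'-\tfrac\beta2>0.
\]
Given finitely supported weights $\chi_k\ge0$, $k\ge m_0$, write $\mathbf v=(\sqrt{\chi_k}\,v_k)_k\in\ell^2(H)$, and define $\mathbf d$ and $\mathbf q$ likewise. We claim that there are $m_0$ and $0<a_-<a_+$, independent of the weights, with
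\begin{equation}\label{cone}
a_-\|\mathbf v\|\le\|\mathbf q\|\le a_+\|\mathbf v\|,\qquad\ip{\mathbf v}{\mathbf q}\ge\cos\vartheta'\,\|\mathbf v\|\|\mathbf q\|.
\end{equation}
If $\mathbf d=0$, all three vectors vanish. Otherwise, identify a plane containing $\mathbf d$ and $\mathbf v$ isometrically with $\C$, in such a way that $\mathbf v=(1-b)\mathbf d$ with $\im b\ge0$. Then $\mathbf q=a(b)\mathbf v$. By \eqref{basic}, $b$ lies in any prescribed neighbourhood of $\mathbb D_\mu$ once $m_0$ is large. So \eqref{cone} follows from Lemma \ref{lem:angle} by continuity.

\emph{Step 2: the weights.} Let $\eps\in(0,1)$, $N\ge1$ and $n>m\ge m_0$. Below, $K$ denotes constants independent of $\eps,N,m,n$. The symbol $o(1)$ denotes quantities which, for fixed $\eps$, tend to $0$ as $N,m\to+\infty$, uniformly in $k$ and $n$. We take $N$ and $m$ large.

For $m-1\le k\le n$ put $t_k=N+n-k$, and consider the partition of unity
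\[
\chi_i(k)=\big(1-|\eps^{-1}\log t_k-i|\big)_+\qquad(i\in\mathbb Z).
\]
By \eqref{cone} there are $\bar a_i\in[a_-,a_+]$ with $\sum\chi_i(k)\|q_k\|^2=\bar a_i^2\sum\chi_i(k)\|v_k\|^2$. Define
\[
a_k=\sum_i\chi_i(k)\bar a_i,\qquad\tau_k=N+\sum_{j=k+1}^na_j.
\]
Then $|a_k-a_{k-1}|\le a_+/(\eps t_k)$ and $t_k/K\le\tau_k\le Kt_k$. We apply Proposition \ref{prop:green} with
\[
W_k=s_k\tau_k^{-\beta},\qquad\hat P_k=\frac s\beta\,\tau_k^{1-\beta}\quad(k<n).
\]
For $k<n$, the mean value theorem gives
\begin{equation}\label{weights}
\begin{gathered}
\hat P_{k-1}-\hat P_k=\Big(\frac{1-\beta}{\beta}+o(1)\Big)a_kW_k,\\
\frac{s_k}{W_k}-\frac{s_{k+1}}{W_{k+1}}-\frac{s_{k+1}-s_k}{2P_k}=\frac{a_k+o(1)}{P_k}.
\end{gathered}
\end{equation}
Moreover, $t_k/K\le P_{k-1}/W_k\le Kt_k$ for $m\le k\le n$. Let $S=\sum W_k\|v_k\|^2$ and $S'=S+W_m\|\Delta_m\|^2$. Since $W_{k+1}=(1+o(1))W_k$, \eqref{contr} implies
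\begin{equation}\label{Dsum}
\sum W_k(\|\Delta_k\|^2+\|\Delta_{k+1}\|^2)\le KS'.
\end{equation}

\emph{Step 3: the error terms.} We use \eqref{Dsum}, Proposition \ref{prop:green}(i) and the Cauchy-Schwarz inequality throughout this step. Summation by parts gives
\[
\sum_{k=m-1}^{n-1}\frac{a_k\|g_k\|^2}{P_k}=\sum a_k\ip{h_k}{u_k}+\sum(a_{k-1}-a_k)\ip{g_{k-1}}{u_k},
\]
and the last sum is at most $KS/(\eps\sqrt N)=o(1)S$ in absolute value. By Proposition \ref{prop:lyap}(i),
\[
\sum\ip{h_k}{p_k+p_{k+1}-2y_k}=\sum\ip{h_k}{q_k}+2\sigma^2s\sum\tau_k^{-\beta}\ip{u_k-v_k}{\delta_k}+o(1)S'.
\]
Proposition \ref{prop:lyap}(ii) and a summation by parts yield
\[
-\sum\tau_k^{-\beta}\ip{v_k}{\delta_k}\ge-KW_m\|\Delta_m\|^2-o(1)S'.
\]
Furthermore, $W_k\|u_k-u_{k-1}\|^2\le KN^{-1}\|g_{k-1}\|^2/P_{k-1}$, and therefore
\begin{align*}
\sum\tau_k^{-\beta}\ip{u_k}{\delta_k}
&=\tau_n^{-\beta}\ip{u_n}{\Delta_{n+1}}-\sum\ip{\tau_k^{-\beta}u_k-\tau_{k-1}^{-\beta}u_{k-1}}{\Delta_k}\\
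&\ge-\sqrt N\,W_n\|u_n\|^2-o(1)S'.
\end{align*}
The term in $u_n$ is absorbed by $(\hat P_{n-1}-\hat P_n)\|u_n\|^2\ge NW_n\|u_n\|^2/K$. Inserting these estimates and \eqref{weights} into Proposition \ref{prop:green}(ii), we arrive at
\begin{multline}\label{main}
\sum W_k\Big[\ip{v_k-u_k}{q_k-a_ku_k}+\frac{1-\beta}\beta a_k\|u_k\|^2\Big]\\
\le o(1)S+KW_m\big(\|p_m-x^*\|^2+\|\Delta_m\|^2\big).
\end{multline}

\emph{Step 4: conclusion.} The bracket in \eqref{main} equals $\ip{v_k}{q_k}-\ip{u_k}{q_k+a_kv_k}+\frac{a_k}\beta\|u_k\|^2$. Minimizing over $u_k$ shows that it is at least $f_k(a_k)$, where
\[
f_k(a):=\Big(1-\frac\beta2\Big)\ip{v_k}{q_k}-\frac\beta4\Big(a\|v_k\|^2+\frac{\|q_k\|^2}{a}\Big).
\]
The function $f_k$ is concave on $(0,+\infty)$, so $f_k(a_k)\ge\sum_i\chi_i(k)f_k(\bar a_i)$. By \eqref{cone} and the choice of $\bar a_i$, for every $i$,
\[
\sum\chi_i(k)f_k(\bar a_i)\ge\eta a_-\sum\chi_i(k)\|v_k\|^2.
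\]
On the support of $\chi_i$ the weights $W_k$ vary by a factor of at most $1+K\eps+o(1)$, and $|f_k(\bar a_i)|\le K\|v_k\|^2$. Hence the left-hand side of \eqref{main} is at least $(\eta a_--K\eps-o(1))S$.

Now fix $\eps$ small, and then $N$ and $m$ large. We obtain $W_n\|v_n\|^2\le S\le K'W_m$ for all $n>m$, with $K'$ independent of $n$. Since $W_m/W_n=O(n^{-\beta})$, the proof is complete.
\end{proof}

\section{Optimality of the rates}\label{sec:lower}

In this section $\alpha_k=\alpha\in[0,1)$ and $\rho_k=\rho>0$ are constant, $c=\rho\phi(\alpha)$ and $s=\rho/(1-\alpha)$. We build a trajectory in which slow rotations feed faster ones, so that the residual grows by a power of $n$ before time $n$. We then find an operator $B$ which generates this trajectory. This last step is an interpolation argument, as in performance estimation \cite{RTBG}. It uses the following theorem of Kirszbraun and Valentine \cite{Val}.

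\begin{Lemma}\label{lem:KV}
Every nonexpansive map from a subset of $H$ to $H$ has a nonexpansive extension to $H$. Consequently, the same is true for firmly nonexpansive maps, that is, maps $\Psi$ for which $2\Psi-I$ is nonexpansive.
\end{Lemma}

\begin{Proposition}\label{prop:constr}
Let $\kappa,\nu>0$, and let $\xi_0\in\C$ and $\xi_1\in\R$ satisfy $\im\xi_0>0$, $\re\xi_0>c/2$ and $\xi_1>c/2$. Suppose that every point $\xi$ of the segment $[\xi_0,\xi_1]$ satisfies
\begin{equation}\label{C1}
\nu\re\big[(\xi-1+\kappa^2\xi)(\bar\xi-1)\big]>|\xi-1+\kappa^2\xi|^2.
\end{equation}
Put $\psi=\arg(2\xi_0-c)$ and $\beta=2\cos\psi/(1+\cos\psi)$, and let $L>\frac\nu2+\sqrt{\frac{\nu^2}4+\kappa^2}$. Then there are a Hilbert space $H$, a closed linear subspace $C$, a monotone $L$-Lipschitz operator $B$ with $B0=0$, and starting points, such that (RIFBF) with $A=N_C$ and $\lambda_k=1$ satisfies
\[
\limsup_{k\to+\infty}\,k^\beta(\log k)^2r_k^2>0.
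\]
If, in addition, every $\xi\in[\xi_0,\xi_1]$ satisfies
\begin{equation}\label{C2}
(1+\kappa^{-2})|\xi-1|^2<\mu^2\big(|\xi|^2+\kappa^{-2}|\xi-1|^2\big),
\end{equation}
then we can also arrange that the iterates satisfy $\|By_k-Bz_k\|\le\mu\|y_k-z_k\|$ for all $k$.
\end{Proposition}

\begin{proof}
Let $\eps>0$ be small. The positive constants $K$, and those implicit in $O(\cdot)$ and $\asymp$, are independent of $\eps$, of $\omega$ and of all indices. The symbol $o(1)$ refers to $\eps\to0$ and is uniform in the same sense.

\emph{Step 1: amplitudes.} For $t\ge0$ let
\[
F(t)=(\beta+t)e^{-t/2},\qquad G(t)=\frac{2F'(t)}{F(t)}=\frac{2-\beta-t}{\beta+t}.
\]
The function $G$ is bounded, monotone and Lipschitz continuous. Let $\mathbb P$ be the probability measure on $(0,+\infty)$ proportional to $F(t)^2t^{-\beta}dt$. The Gamma distribution with parameter $1-\beta$ has mean and variance $1-\beta$, and this gives
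\begin{equation}\label{moments}
\int G\,d\mathbb P=\frac\beta{2-\beta}=\cos\psi,\qquad\int G^2\,d\mathbb P=1.
\end{equation}
Put $a_0=|2\xi_0-c|$ and $a_1=2\xi_1-c$. For $n\in\{2,4,8,\dots\}$, $k\ge0$ and $\omega\in(0,\eps)$ define
\begin{gather*}
t_{n,k}=\eps^{-3}+\frac{a_0}s(n-k)_+,\qquad\chi_{n,k}=\min\{1,\eps(k-n)_+\},\\
\gamma_{n,k}(\omega)=(1-\chi_{n,k})a_0G(\omega^2t_{n,k})+\chi_{n,k}a_1.
\end{gather*}
Define $\Phi_{n,k}(\omega)>0$ by $\Phi_{n,n}=F(\omega^2\eps^{-3})$ and
\begin{equation}\label{amp}
\Phi_{n,k+1}=\Phi_{n,k}\exp\Big(-\frac{\omega^2\gamma_{n,k}}{2s}\Big)\qquad(k\ge0).
\end{equation}
We have
\begin{equation}\label{gam}
\gamma_{n,k}=O(1),\qquad\gamma_{n,k+1}-\gamma_{n,k}=O(\eps),
\end{equation}
and
\begin{equation}\label{prof}
\Phi_{n,k}=(1+O(\eps))\,F(\omega^2t_{n,k})\exp\Big(-\frac{a_1\omega^2}{2s}(k-n)_+\Big).
\end{equation}
Indeed, for $k\le n$ the number $\log(\Phi_{n,k}/\Phi_{n,n})$ is a Riemann sum of mesh $O(\eps^2)$ for the bounded monotone function $G/2$. For $k>n$ we use that $\gamma_{n,k}=a_1$ after at most $1+1/\eps$ steps.

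On $(0,\eps)$ consider the measures
\[
m_n(d\omega)=\frac1{n^\beta\log^2n}\cdot\frac{\omega^{3-2\beta}}{\omega^2+\eps/t_{n,0}}\,d\omega,
\]
and put $R_{n,k}^2=\int\Phi_{n,k}^2\,dm_n$ and $R_k^2=\sum_{n\ge2}R_{n,k}^2$. With $\tau=\eps^{-3}+|k-n|$, \eqref{prof} shows that $K^{-1}e^{-K\omega^2\tau}\le\Phi_{n,k}\le Ke^{-\omega^2\tau/K}$. The substitution $t=\omega^2\tau$ then gives
\[
R_{n,k}^2\asymp\frac1{n^\beta\log^2n}\cdot\frac{\tau^{\beta-1}}{1+\eps\tau/t_{n,0}}.
\]
Hence $0<R_k<+\infty$, and
\begin{equation}\label{tame}
R_j\le K(1+\eps^2|j-k|)R_k,\qquad\inf_{n=2,4,8,\dots}n^\beta(\log n)^2R_n^2>0.
\end{equation}
Since $\Phi_{n,k}$ is bounded, we also have
\begin{equation}\label{L2}
\sum_{n\ge2}\int\omega^{-2}\Phi_{n,k}^2\,dm_n\le K\sum_{n=2,4,8,\dots}\frac{(t_{n,0}/\eps)^\beta}{n^\beta\log^2n}<+\infty.
\end{equation}
The number $R_{k+1}^2/R_k^2-1$ is the mean of $e^{-\omega^2\gamma_{n,k}/s}-1=O(\eps^2)$ under the probability measure $R_k^{-2}\sum_n\Phi_{n,k}^2m_n$ on the pairs $(n,\omega)$. From $k$ to $k+1$ this function changes by $O(\eps^3)$, and the measure by a factor $1+O(\eps^2)$. Thus
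\begin{equation}\label{Rreg}
\frac{R_{k+1}}{R_k}=1+O(\eps^2),\qquad\frac{R_{k+2}}{R_{k+1}}-\frac{R_{k+1}}{R_k}=O(\eps^3).
\end{equation}

We add one more component, with index $n=0$, whose role is to keep different iterates apart. Let $m_0=d\omega/\eps$ on $(\eps,2\eps)$ and $\Phi_{0,k}=\eps^{1/4}R_k$, and define $\gamma_{0,k}$ by \eqref{amp}. By \eqref{Rreg}, the estimates \eqref{gam} also hold for $n=0$.

\emph{Step 2: the trajectory.} Let $V=\bigoplus_nL^2(m_n;\C)$, regarded as a real Hilbert space. We write $\Phi_k$ and $\gamma_k$ for the functions of $(n,\omega)$ defined above. Multiplication by $i\omega/s$ is a skew operator $\Omega$ on $V$ of norm $O(\eps)$. For $k\ge0$ put $\hat v_k=e^{-ik\omega}\Phi_k$ and $x_k=s\hat v_k/(i\omega)$. By \eqref{L2}, $x_k\in V$. For $k\ge1$ put
\begin{gather*}
z_k=x_k+\alpha(x_k-x_{k-1}),\qquad v_k=\frac{z_k-x_{k+1}}\rho,\qquad y_k=\frac{sv_k}{i\omega},\\
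d_k=z_k-y_k,\qquad e_k=d_k-v_k.
\end{gather*}
We have $x_{k+1}=\exp(-i\omega-\omega^2\gamma_k/(2s))x_k$. Taylor expansion and \eqref{gam} give, pointwise,
\begin{align*}
z_k&=\big(1-i\alpha\omega+O(\omega^2)\big)x_k,\\
y_k&=\Big(1-\frac{i\omega\gamma_k}{2s}-\frac{(1+\alpha)i\omega}{2(1-\alpha)}+O(\eps\omega)\Big)x_k.
\end{align*}
Thus $y_k\in V$, and
\begin{equation}\label{vd}
v_k=\Omega y_k=(1+O(\eps))\hat v_k,\qquad d_k=\Big(\frac{\gamma_k+c}2+O(\eps)\Big)\hat v_k.
\end{equation}
In particular $\|v_k\|=(1+o(1))R_k$ and $\|d_k\|\le KR_k$. Since $\hat v_{k+1}=(1+O(\eps))\hat v_k$, we also get
\begin{equation}\label{incr}
\|v_j-v_k\|+\|d_j-d_k\|\le KD_{jk},\qquad D_{jk}:=\min\{1,\eps|j-k|\}(R_j+R_k).
\end{equation}

Let $Q(v,d)=Q_1\|v\|^2+Q_2\ip vd+Q_3\|d\|^2$ be a fixed form with $Q(1,\xi)>0$ for all $\xi\in[\xi_0,\xi_1]$, where $Q(1,\xi)$ is evaluated in $\C=\R^2$. We claim that, for small $\eps$,
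\begin{equation}\label{gram}
Q(v_k,d_k)\ge R_k^2/K\qquad(k\ge1).
\end{equation}
The component $n=0$ and the errors in \eqref{vd} contribute $o(1)R_k^2$. So it suffices to show that, for $n\ge2$ and $\chi=\chi_{n,k}$,
\[
\frac1{R_{n,k}^2}\int Q\Big(1,\frac{\gamma_{n,k}+c}2\Big)\Phi_{n,k}^2\,dm_n=Q\big(1,(1-\chi)\xi_0+\chi\xi_1\big)+o(1).
\]
This is clear if $\chi=1$. If $\chi<1$, then by \eqref{prof} the law of $t=\omega^2t_{n,k}$ under $\Phi_{n,k}^2m_n/R_{n,k}^2$ has a density proportional to
\[
(1+O(\eps))F(t)^2t^{-\beta}\,\frac{t}{t+\eps t_{n,k}/t_{n,0}}\qquad\text{on }(0,\eps^2t_{n,k}).
\]
As $t_{n,k}\le t_{n,0}$ and $\eps^2t_{n,k}\ge1/\eps$, this law is within $o(1)$ of $\mathbb P$ in total variation. The claim now follows from \eqref{moments} and $2\xi_0-c=a_0e^{i\psi}$.

\emph{Step 3: separation of the iterates.} Let $\Pi$ be the projection onto the component $n=0$. We claim that, for $j,k\ge1$,
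\begin{equation}\label{clock}
\|\Pi(v_j-v_k)\|^2\ge\eps^{1/2}D_{jk}^2/K,\qquad\ip{\Pi v_k}{\Pi(v_k-v_j)}\ge-K\eps^{3/2}R_k^2.
\end{equation}
On this component $v_k=\eps^{1/4}R_ke^{-ik\omega}\varphi_k(\omega)$, where
\[
\varphi_k(\omega)=\frac{1}{(1-\alpha)i\omega}\Big(1+\alpha-\alpha\frac{R_{k-1}}{R_k}e^{i\omega}-\frac{R_{k+1}}{R_k}e^{-i\omega}\Big).
\]
By \eqref{Rreg}, $\varphi_k=1+O(\eps)$, $\varphi_{k+1}-\varphi_k=O(\eps^2)$ and $\varphi_k'=O(1/\eps)$.

If $|j-k|\le1/\eps$, then $v_j/v_k=e^{-i(j-k)\omega}(1+O(\eps^2|j-k|))$ and $\eps|j-k|\le|j-k|\omega\le2$. If $|j-k|>1/\eps$, then $|\int e^{i(j-k)\omega}dm_0|\le2\sin\frac12<1$. In both cases the first inequality in \eqref{clock} follows.

For the second one, integration by parts and \eqref{tame} give, for $j\ne k$,
\[
|\ip{\Pi v_k}{\Pi v_j}|\le\frac{K\eps^{1/2}R_jR_k}{\eps|j-k|}\le K\Big(\frac1{\eps|j-k|}+\eps\Big)\|\Pi v_k\|^2.
\]
This is at most $\|\Pi v_k\|^2$ if $\eps|j-k|$ exceeds a suitable constant. For the remaining $j$ we have $\|\Pi v_j\|=(1+O(\eps))\|\Pi v_k\|$, and the Cauchy-Schwarz inequality applies.

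Now put $f_k=\eps^{-3/4}\Omega^*\Pi v_k$ for $k\ge1$, and $y_0=0$. Then $\ip{f_k}{y_j}=\eps^{-3/4}\ip{\Pi v_k}{\Pi v_j}$ for $j\ge1$. By \eqref{incr} and \eqref{clock},
\begin{equation}\label{f}
\begin{gathered}
\|f_k\|\le K\eps^{1/2}R_k,\qquad\ip{f_k}{y_k-y_j}\ge-K\eps^{3/4}R_k^2\quad(j\ge0),\\
\|f_j-f_k\|\le K\eps^{1/4}D_{jk},\qquad\ip{f_j-f_k}{y_j-y_k}\ge\eps^{-1/4}D_{jk}^2/K\quad(j\ge1).
\end{gathered}
\end{equation}

\emph{Step 4: the operator.} Let $H=V\times V$ and $C=V\times\{0\}$. We define second components by $x_0'=z_1'$ and, for $k\ge1$,
\begin{gather*}
z_k'=\frac{\Omega d_k+f_k-e_k}\kappa,\qquad x_k'=\frac{z_k'+\alpha x_{k-1}'}{1+\alpha},\qquad v_k'=\frac{z_k'-x_{k+1}'}\rho,\\
e_k'=z_k'-v_k',\qquad f_k'=e_k'-\kappa d_k.
\end{gather*}
By \eqref{incr} and \eqref{f}, $\|z_{k+1}'-z_k'\|\le K\eps R_k$. Since $x_k'-z_k'=\frac\alpha{1+\alpha}(x_{k-1}'-z_k')$, induction gives $\|x_k'-z_k'\|\le K\eps R_k$, and so $\|v_k'\|\le K\eps R_k$. Consequently
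\begin{equation}\label{fp}
\|z_j'-z_k'\|+\|f_j'-f_k'\|\le KD_{jk},
\end{equation}
and, up to vectors of norm $o(1)R_k$,
\begin{equation}\label{approx}
z_k'\approx e_k'\approx-\frac{e_k}\kappa,\qquad f_k'\approx-\frac{e_k+\kappa^2d_k}\kappa.
\end{equation}

Put $X_k=(x_k,x_k')$, $Y_k=(y_k,0)$, $Z_k=(z_k,z_k')$ and $J(u,u')=(\eps^{1/4}u,u')$. We prescribe
\[
E(Y_j)=0\quad(j\ge0),\qquad E(Z_k)=(f_k,f_k')\quad(k\ge1),
\]
and claim that any two of these points $U,\tilde U$ satisfy
\begin{equation}\label{coco}
\nu\ip{EU-E\tilde U}{U-\tilde U}\ge\|J^{-1}(EU-E\tilde U)\|^2.
\end{equation}
For a pair $(Y_j,Y_k)$ this is trivial. For a pair $(Z_k,Y_j)$, write $z_k-y_j=d_k+(y_k-y_j)$. By \eqref{f} and \eqref{approx}, the left-hand side exceeds the right-hand side by at least
\[
\kappa^{-2}\big(\nu\ip{e_k+\kappa^2d_k}{e_k}-\|e_k+\kappa^2d_k\|^2\big)-o(1)R_k^2,
\]
which is positive by \eqref{C1} and \eqref{gram}. For a pair $(Z_j,Z_k)$, the estimates \eqref{incr}, \eqref{f} and \eqref{fp} show that the left-hand side is at least $(\eps^{-1/4}/K-K)D_{jk}^2$ and the right-hand side at most $KD_{jk}^2$. This proves \eqref{coco} for small $\eps$. In particular, the prescription is consistent.

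Inequality \eqref{coco} says that $JU\mapsto\nu^{-1}J^{-1}EU$ is firmly nonexpansive. By Lemma \ref{lem:KV} it has a firmly nonexpansive extension $\Psi:H\to H$. Then $E:=\nu J\Psi J$ is monotone on $H$ and takes the prescribed values. Define
\[
B(u,u')=(\Omega u-\kappa u',\kappa u)+E(u,u').
\]
The operator $B$ is monotone and $B0=0$, so $0$ solves \eqref{MI}. If $U-\tilde U=(u,u')$, then the two components of $BU-B\tilde U$ have norms at most $\kappa\|u'\|$ and $\kappa\|u\|+\nu\|u'\|$, up to $O(\eps^{1/4})\|U-\tilde U\|$. The matrix $\big(\begin{smallmatrix}0&\kappa\\\kappa&\nu\end{smallmatrix}\big)$ has norm $\frac\nu2+\sqrt{\frac{\nu^2}4+\kappa^2}$. So $B$ is $L$-Lipschitz for small $\eps$.

\emph{Step 5: conclusion.} By construction, $BY_k=(v_k,\kappa y_k)$ and $BZ_k-BY_k=(e_k,e_k')$. Hence the projection of $Z_k-BZ_k$ onto $C$ is $(z_k-e_k-v_k,0)=Y_k$. Moreover,
\[
Z_k=X_k+\alpha(X_k-X_{k-1}),\qquad X_{k+1}=Z_k-\rho\big(Z_k-Y_k-(BZ_k-BY_k)\big).
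\]
Thus $(X_k,Y_k,Z_k)$ are the iterates of (RIFBF) with $\lambda_k=1$. Their residual is $r_k=\|v_k\|\ge R_k/2$, and the first assertion follows from \eqref{tame}. Finally, by \eqref{approx},
\begin{multline*}
\mu^2\|Z_k-Y_k\|^2-\|BZ_k-BY_k\|^2\\
=\mu^2\big(\|d_k\|^2+\kappa^{-2}\|e_k\|^2\big)-(1+\kappa^{-2})\|e_k\|^2+o(1)R_k^2.
\end{multline*}
Under \eqref{C2} this is positive by \eqref{gram}.
\end{proof}

To state the lower bounds, let
\[
\xi_-=\frac{2-\mu}{2-\mu+\mu^2},\qquad\xi_+=\frac2{2+\mu^2}.
\]
Then $1/(1+\mu^2)<\xi_-<\xi_+$. For $c\le2/(1+\mu^2)$ define $\psi^\circ\in(0,\pi/2)$ and $\beta^\circ\in(0,1)$ by
\[
\sin\psi^\circ=\frac{\xi_+-\xi_-}{\xi_++\xi_--c},\qquad
\beta^\circ(c,\mu):=\frac{2\cos\psi^\circ}{1+\cos\psi^\circ}.
\]

\begin{Theorem}\label{thm:lower}
Let $\mu\in(0,1)$, $\alpha\in[0,1)$, $0<\rho\le\bar\rho(\alpha,\mu)$ and $c=\rho\phi(\alpha)$. Suppose that one of the following holds:
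\begin{itemize}
\item[(i)] the adaptive rule is used, with a given $\lambda_1>0$, and $\beta>\beta^*(c,\mu)$;
\item[(ii)] the constant stepsize $\mu/L$ is used, with a given $L>0$, and $\beta>\beta^\circ(c,\mu)$.
\end{itemize}
Then there are a solvable variational inequality over a closed linear subspace, with a monotone Lipschitz operator (which is $L$-Lipschitz in case (ii)), and starting points for which (RIFBF) satisfies
\[
\limsup_{k\to+\infty}k^\beta r_k^2=+\infty.
\]
\end{Theorem}

\begin{proof}
After multiplying $B$ by a constant we may assume that $\lambda_1=1$. In case (ii) this means $L=\mu$. Both $\beta^*$ and $\beta^\circ$ are continuous in $\mu$, so the assumption on $\beta$ still holds with some $\mu'<\mu$ in place of $\mu$. Note that $c<2/(1+\mu'^2)$.

(i) Let $b\in\mathbb D_{\mu'}$, with $|b|=\mu'$, be the maximizer from Lemma \ref{lem:angle}. Put $\xi_0=1/(1-b)$ and $\xi_1=1/(1-\mu'^2)$. The exponent in Proposition \ref{prop:constr} is then $\beta^*(c,\mu')$.

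The set $\{\xi:|\xi-1|\le\mu'|\xi|\}$ is the disc with centre $\xi_1$ and radius $\mu'\xi_1$, and $\xi_0$ lies on its boundary. So the segment $[\xi_0,\xi_1]$ lies in this disc, and \eqref{C2} holds on it for large $\kappa$.

Next, let $\ell(\xi)=|\xi|^2-\re\xi$. We have $\ell(\xi_0)=|\xi_0|^2\re b\ge0$ and $\ell(\xi_1)=\mu'^2\xi_1^2=|\xi_0-\xi_1|^2$. Hence
\[
\ell\big((1-\chi)\xi_0+\chi\xi_1\big)=(1-\chi)\ell(\xi_0)+\chi^2\ell(\xi_1)\ge0\qquad(0\le\chi\le1).
\]
The left-hand side of \eqref{C1} is $\nu(|\xi-1|^2+\kappa^2\ell(\xi))$, and the segment does not contain $1$. So \eqref{C1} holds for large $\nu$. For the problem given by Proposition \ref{prop:constr}, the adaptive rule keeps $\lambda_k=1$ for all $k$, and the assertion follows.

(ii) Take $\kappa^2=\mu'^2/2$ and $\nu=\mu'/2$. Then $\frac\nu2+\sqrt{\frac{\nu^2}4+\kappa^2}=\mu'<L$. Condition \eqref{C1} can be written as
\[
\re\big[\big((1+\kappa^2)\xi-1\big)\big((1+\kappa^2-\nu)\bar\xi-(1-\nu)\big)\big]<0.
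\]
It describes the open disc with diameter $[\xi_-,\xi_+]$, computed for $\mu'$. This disc lies in $\{\re\xi>c/2\}$, and the supremum of $\arg(2\xi-c)$ over it is the corresponding angle $\psi^\circ$. Apply Proposition \ref{prop:constr} with $\xi_1$ the centre of the disc and with $\xi_0$ a point of the disc at which this argument is close enough to $\psi^\circ$.
\end{proof}

\begin{Remark}{\bf (inertia versus relaxation)}
By Theorems \ref{thm:rate} and \ref{thm:lower}(i), $\beta^*(c,\mu)/2$ is the exact worst-case exponent of $r_k$ under the adaptive rule. It depends on $\alpha$ and $\rho$ only through $c=\rho\phi(\alpha)$, since \eqref{betastar} is equivalent to
\[
\sin\vartheta=\frac{2\mu}{2-c(1-\mu^2)}\quad(c\le1),\qquad
\cot\vartheta=\frac{2-c(1+\mu^2)}{2\mu}\quad(c\ge1).
\]
Hence the exponent decreases when either $\alpha$ or $\rho$ increases. It vanishes at the critical value $\rho=\bar\rho(\alpha,\mu)$. There the algorithm still converges if $\alpha>0$, but no polynomial rate holds for all problems.
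\end{Remark}

\begin{Remark}{\bf (relative errors)}
The proof of Theorem \ref{thm:fbf} uses only a constant stepsize, the monotonicity of $A+B$ and the first three relations in \eqref{basic}. It therefore applies to the hybrid proximal extragradient method of Solodov and Svaiter \cite{SS} with constant stepsize, tolerance $\mu$ and no enlargement. The trajectories in Theorem \ref{thm:lower}(i) with $\alpha=0$ and $\rho=1$ are runs of that method. So $(1-\mu^2)/2$ is also its exact last-iterate exponent.
\end{Remark}

\begin{Remark}\label{rem:open}{\bf (constant stepsizes)}
For Tseng's method with stepsize $\mu/L$, Theorems \ref{thm:fbf} and \ref{thm:lower}(ii) place the worst-case exponent of $r_k^2$ between $1-\mu^2$ and $\beta^\circ(1,\mu)=1-\tan^2(\psi^\circ/2)$, where
\[
\sin\psi^\circ=\frac{\mu^3}{4-2\mu-\mu^4}.
\]
The exponent is thus strictly less than $1$ for every $\mu$, and it tends to $0$ as $\mu\uparrow1$. We have not determined its exact value: the operators which attain $\beta^*$ in Theorem \ref{thm:lower}(i) have Lipschitz constants larger than $\mu/\lambda_1$. We also leave open whether Theorem \ref{thm:rate} holds at the endpoint $\beta=\beta^*$ beyond the case covered by Theorem \ref{thm:fbf}.
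\end{Remark}

\end{document}
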